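\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\nil}{\operatorname{nil}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[The central nilradical need not be prime]{The central nilradical of a dimer algebra\\ need not be prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Beil states that the nilradical of the center $Z$ of a nonnoetherian dimer algebra on a torus is prime, and equals the central kernel $\pp$ of a cyclic contraction.
We show that this is false, by means of a quiver with five vertices for which $\Spec Z$ is reducible.
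We then give a short proof of a corrected theorem.
The ideal $\pp$ is always a minimal prime, and $Z/\pp$ embeds in the center $R$ of the ghor algebra.
These two rings have the same nonnoetherian normalization $R+\sigma S$, where $S$ is the cycle algebra and $\sigma$ is the weight of a unit cycle.
Beil's criterion for the normality of $R$ follows in its original form.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to determine, by short arguments, how the center of a nonnoetherian dimer algebra on a torus is related to the center of its ghor algebra.
Dimer algebras are quiver algebras attached to tilings of surfaces, and first appeared in string theory \cite{HK}.
On a torus, the cancellative ones are noncommutative crepant resolutions of toric threefolds \cite{Br,D,MR}.
Beil studies the others through two constructions \cite{B1,B2}.
A \emph{cyclic contraction} $\psi:A\to A'$ shrinks some arrows so as to reach a cancellative dimer algebra with the same cycle algebra $S$.
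The \emph{ghor algebra} $\Lambda$ is the quotient of $A$ in which cancellation is forced to hold.

Let $A$ be a nondegenerate nonnoetherian dimer algebra on a torus, with a cyclic contraction $\psi$.
Let $Z$ and $R$ be the centers of $A$ and $\Lambda$, and put $\hat Z=Z/\nil Z$.
The main theorem of \cite{B} makes four assertions:
\begin{enumerate}
\item[(a)] $\nil Z=Z\cap\ker\psi$;
\item[(b)] $\hat Z$ is a domain, so that $\Spec Z$ is irreducible;
\item[(c)] $\hat Z$ embeds in $R$, and the two have the same normalization, which is nonnoetherian;
\item[(d)] $R$ is normal exactly when $R=k+J$ for an ideal $J$ of $S\cong Z(A')$, and $\hat Z$ has this form whenever it is normal.
\end{enumerate}
\emph{This theorem cannot be proved as stated, because (a), (b) and (c) are false.}
Write $\omega\in Z$ for the sum of the unit cycles, one at each vertex.

\begin{Theorem}\label{counter}
There is a nondegenerate nonnoetherian dimer algebra $A$ on a torus, with a cyclic contraction $\psi$ to a polynomial ring in three variables, and an element $z\in Z$ such that
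\[
\psi(z)=0,\qquad \omega z=0,\qquad\text{and neither $z$ nor $\omega$ is nilpotent.}
\]
In particular, $\nil Z\neq Z\cap\ker\psi$, the scheme $\Spec Z$ is reducible, and $\hat Z$ does not embed in the domain $R$.
\end{Theorem}

The statement is repaired by dividing by the central kernel of $\psi$ instead of the nilradical.
Let $\sigma\in S$ be the weight of a unit cycle (Definition \ref{cyclic}).

\begin{Theorem}\label{main}
(\ref{kernel}, \ref{normalization}, \ref{nonnoetherian}, \ref{normal}.)
Let $A$ be a nondegenerate nonnoetherian dimer algebra on a torus, and let $\psi$ be any cyclic contraction of $A$.
Put $\pp=Z\cap\ker\psi$ and $\tilde Z=Z/\pp$.
\begin{enumerate}
\item $\pp$ consists of the central elements annihilated by a power of $\omega$. A central element is nilpotent if and only if it lies in $\pp$ and is nilpotent modulo $\omega A$.
\item $\pp$ is a minimal prime of $Z$. It equals $\nil Z$ if and only if $\Spec Z$ is irreducible.
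\item $\tilde Z$ is a subalgebra of $R$. Both have normalization $R+\sigma S$, and this ring is nonnoetherian.
\item $R$ is normal if and only if $R=k+J$ for an ideal $J$ of $S$. If $\hat Z$ is normal, then $\hat Z=R=k+J$.
\end{enumerate}
\end{Theorem}

Thus (d) is true without change.
Each of (a), (b), (c) holds for a given $A$ precisely when $\Spec Z$ is irreducible, so no weaker hypothesis can restore them.

The closest earlier work is \cite{B}, which grew out of \cite{B0}; we know of no previous counterexample or correction.
We use no result of \cite{B}, nor of the companion articles \cite{B4,B6}, which quote the statements that fail (Remark \ref{failure}).
Our inputs are the basic facts on contractions and cancellative dimer algebras recalled in Section \ref{prelim}, and Hopf's chord theorem.
The proof is organized around the formula $R+\sigma S$ for the normalization, from which (d) follows in a few lines, and it needs no analysis of pictured configurations of paths.

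Several ideas are borrowed.
From \cite{B} we take the map $Z\to R$, the plan of showing that each monomial of $R$ has a central power, the splicing of transverse cycles, and the criterion $\sigma S\subseteq R$.
Lemma \ref{roots} is stated, with a different proof, in \cite[Proposition 3.14]{B4}.
Inverting $\omega$ is a standard device \cite{D,MR}.
Lemma \ref{flip} is the induction familiar from Power's pasting theorem \cite{Po}, and the change of matching in Proposition \ref{central} is the usual move on height functions \cite{Pr}.
The proof of Theorem \ref{nonnoetherian} is modeled on Broomhead's theorem that, in a consistent dimer model, any two vertices of the cover are joined by a path avoiding some perfect matching \cite{Br}, \cite[Lemma B.7.2]{Bo}.

\section{Preliminaries}\label{prelim}

The field $k$ is algebraically closed of characteristic zero.
We compose paths from left to right.
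(The convention of \cite{B} gives the opposite algebra, which has the same center.)
Cycles may be trivial, and $1$ counts as a monomial.
As in \cite{B}, a normal ring is an integrally closed domain.

\begin{Definition}
A \emph{dimer quiver} is a finite quiver $Q$ embedded in the torus so that each face is a disc bounded by an oriented cycle of length at least two, called a \emph{unit cycle}.
Each arrow $a$ lies on two unit cycles $ap$ and $aq$.
The \emph{dimer algebra} $A$ is $kQ$ modulo the relations $p=q$, one for each arrow.

A \emph{perfect matching} is a set $D$ of arrows that meets each unit cycle exactly once; it is \emph{simple} if $Q\setminus D$ is strongly connected.
We always assume that $Q$ is \emph{nondegenerate}, meaning that every arrow lies in a perfect matching.
We write $n_D(p)$ for the number of arrows of a path $p$ that lie in $D$, counted with multiplicity.
It depends only on the image of $p$ in $A$.

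Distinct paths $p,q\in A$ are a \emph{non-cancellative pair} if $pr=qr\ne0$ or $rp=rq\neq0$ for some path $r$.
The \emph{ghor algebra} $\Lambda$ is obtained from $A$ by identifying all such pairs, and $A$ is \emph{cancellative} if there are none.
\end{Definition}

All unit cycles at a vertex are equal in $A$, and their sum $\omega$ over the vertices is central.
Let $Q^+\subset\mathbb R^2$ be the lift of $Q$ to the universal cover of the torus, with deck group $\ZZ^2$.
A cycle has \emph{class} $u\in\ZZ^2$ if its lifts run from a vertex $i$ to $i+u$.
We use the same letter for a matching and its preimage in $Q^+$, and for a path in $Q^+$ and its image in $A$.

\begin{Definition}\label{cyclic}
Suppose that contracting some arrows of $Q$ yields a dimer quiver $Q'$ with cancellative dimer algebra $A'$, and induces a linear map $\psi:A\to A'$.
The contracted arrows form a forest \cite[Lemma 3.6]{B2}, so the contraction preserves faces and is a homotopy equivalence of tori.
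In particular, the set $\mathcal S'$ of simple matchings of $Q'$ may be viewed as a set of perfect matchings of $Q$.
The \emph{weight} of a path $p$ in $Q$ or $Q'$ is the monomial
\[
\bar p=\prod_{D\in\mathcal S'}t_D^{\,n_D(p)}\in k[\,t_D : D\in\mathcal S'\,].
\]
We extend weights linearly.
Every unit cycle has weight $\sigma=\prod_D t_D$.
The contraction is \emph{cyclic} if the weights of the cycles of $Q$ generate the same algebra $S$ as the weights of the cycles of $Q'$.
We call $S$ the \emph{cycle algebra}.
\end{Definition}

The following standard facts concern only the cancellative algebra $A'$.
See \cite[Theorem 1.1, Lemma 4.19, Propositions 4.11, 4.21, 4.28, 4.30]{B2}, and compare \cite{Bo,Br}.

\begin{Proposition}\label{known}\
\begin{enumerate}
\item Paths of $Q'$ with the same tail, head and weight are equal in $A'$.
\item For each $u\in\ZZ^2$ there is a monomial $g_u$, not divisible by $\sigma$, such that at every vertex of $Q'$ the weights of the cycles of class $u$ are exactly the $g_u\sigma^m$ with $m\ge0$.
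\item $A'$ is noetherian, and its center is isomorphic to $S$, which is normal.
\end{enumerate}
\end{Proposition}

Paths that are equal in $A'$ are homotopic, so the $g_u$ are distinct by (1).
Hence the monomials $g_u\sigma^m$ form a basis of $S$, and the weight of a cycle of $Q$ or $Q'$ determines its class.
Since $\sigma$ is the product of all the variables, (2) also gives
\begin{equation}\label{rules}
g_ug_v\in g_{u+v}\sigma^{\ZZ_{\geq 0}},\qquad g_{nu}=g_u^n\ \ (n\ge0),\qquad \sigma\mid g_ug_{-u}\ \ (u\neq0).
\end{equation}

\begin{Lemma}\label{torsion}
Let $p,q$ be paths of $Q$ with the same tail and head.
\begin{enumerate}
\item If $p$ and $q$ are homotopic, then $\omega^mp=\omega^nq$ for some $m,n\ge0$.
\item $\bar p=\bar q$ if and only if $\omega^np=\omega^nq$ for some $n\ge0$.
\item Every nontrivial cycle of $Q^+$ meets every perfect matching of $Q$.
\end{enumerate}
\end{Lemma}

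\begin{proof}
(1) If $ab$ is a unit cycle and $a$ is an arrow, then $\omega^{-1}b$ is inverse to $a$ in $A[\omega^{-1}]$.
So every walk, traversing arrows in either direction, defines an element of $A[\omega^{-1}]$.
Homotopic walks are related by inserting and deleting backtracks and face boundaries, and each such move multiplies this element by a power of $\omega$.

(2) If $\bar p=\bar q$, then $\psi(p)=\psi(q)$ by Proposition \ref{known}.1, so $p$ and $q$ are homotopic.
Apply (1), and compare weights to get $m=n$.
The converse is clear.

(3) Such a cycle $c$ satisfies $\omega^mc=\omega^ne_i$ for some $i,m,n$, by (1).
Thus $n_D(c)=n-m$ for every perfect matching $D$.
This number is positive by nondegeneracy.
\end{proof}

By (2), distinct paths with the same ends are a non-cancellative pair exactly when their weights agree.
Sending a path $p$ from $i$ to $j$ to $\bar pE_{ij}$ therefore embeds $\Lambda$ in a matrix ring.
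A matrix that commutes with the vertices and arrows is scalar, so we recover the description of \cite{B2},
\[
R=Z(\Lambda)=\bigcap_{i\in Q_0}\overline{e_iAe_i}\ \subseteq\ S .
\]
In other words, $R$ is spanned by the monomials that occur as the weight of a cycle at every vertex.

\section{The central nilradical need not be prime}

In this section we prove Theorem \ref{counter}.
The argument uses only the definitions.

Let $Q$ be the quiver in Figure \ref{quiver}, and read the index $i\in\{1,2\}$ modulo $2$.
The vertices are $1,2,v,w_1,w_2$.
The arrows are a loop $y$ at $v$, together with
\[
x_i:i\to i+1,\quad a_i:i\to v,\quad b_i:v\to i+1,\quad c_i:i+1\to w_i,\quad d_i:w_i\to i.
\]
The six unit cycles are
\[
x_ic_id_i,\qquad x_{i+1}a_ib_i,\qquad yb_ic_id_ia_i\qquad(i=1,2).
\]
The perfect matchings $\{x_1,x_2,y\}$, $\{x_i,a_i,c_{i+1}\}$, $\{x_i,b_i,d_{i+1}\}$ cover all the arrows, so $Q$ is nondegenerate.

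\begin{figure}[ht]
\begin{tikzpicture}[scale=1.45,>=stealth,every node/.style={inner sep=2pt,font=\small}]
\node (NW) at (0,2) {$v$};  \node (NE) at (4,2) {$v$};
\node (SW) at (0,-2) {$v$}; \node (SE) at (4,-2) {$v$};
\node (W) at (0,0) {$1$};   \node (C) at (2,0) {$2$}; \node (E) at (4,0) {$1$};
\node (U) at (1,1) {$w_1$}; \node (L) at (3,-1) {$w_2$};
\draw[->,very thick] (W) -- node[below] {$x_1$} (C);
\draw[->,very thick] (C) -- node[above] {$x_2$} (E);
\draw[->] (NW) -- node[above] {$y$} (NE);
\draw[->] (SW) -- node[below] {$y$} (SE);
\draw[->] (W) -- node[left] {$a_1$} (NW);
\draw[->] (E) -- node[right] {$a_1$} (NE);
\draw[->] (SW) -- node[left] {$b_2$} (W);
\draw[->] (SE) -- node[right] {$b_2$} (E);
\draw[->] (NE) -- node[above left] {$b_1$} (C);
\draw[->] (C) -- node[below right] {$a_2$} (SW);
\draw[->] (C) -- node[above right] {$c_1$} (U);
\draw[->] (U) -- node[above left] {$d_1$} (W);
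\draw[->] (E) -- node[below right] {$c_2$} (L);
\draw[->] (L) -- node[below left] {$d_2$} (C);
\end{tikzpicture}
\caption{The quiver of Theorem \ref{counter}. Opposite sides of the square are identified.}
\label{quiver}
\end{figure}

\begin{proof}[Proof of Theorem \ref{counter}]
(i) \emph{A central element annihilated by $\omega$.}
The relations attached to $d_i$, $c_i$, $b_i$, $a_i$ are, respectively,
\begin{align}
x_ic_i&=a_iyb_ic_i, & d_ix_i&=d_ia_iyb_i,\label{r1}\\
x_{i+1}a_i&=c_id_ia_iy, & b_ix_{i+1}&=yb_ic_id_i.\label{r2}
\end{align}
Put
\[
x=x_1+x_2,\qquad r=a_1yb_1+a_2yb_2,\qquad \delta=x-r.
\]
The relations (\ref{r1}) say that $\delta c_i=0=d_i\delta$.
The unit cycle at $i+1$ is $c_id_ix_i$, so $\delta\omega=0$.
Next, (\ref{r2}) gives $\delta xa_i=0=b_ix\delta$, whence $\delta xr=0=rx\delta$.
We may therefore define
\[
\epsilon:=\delta x^2=\delta x\delta=x^2\delta .
\]
From (\ref{r2}) we also get $x^2a_i=\omega a_iy$ and $b_ix^2=yb_i\omega$.
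Hence
\[
\epsilon a_i=\delta\omega a_iy=0,\qquad \epsilon c_i=x^2\delta c_i=0,\qquad
b_i\epsilon=yb_i\omega\delta=0,\qquad d_i\epsilon=d_i\delta x^2=0.
\]
The paths occurring in $\epsilon$ begin and end in $\{1,2\}$.
So every arrow other than $x_1,x_2$ annihilates $\epsilon$ on both sides, and in particular $\epsilon r=0=r\epsilon$.
Moreover $\epsilon\delta=\delta x^2\delta=\delta\epsilon$.
Thus $\epsilon$ commutes with $x=\delta+r$.
Set
\[
z:=x\epsilon=\epsilon x=x^4-x^3r .
\]
This is a linear combination of cycles, so it commutes with the vertices.
It commutes with $x$, and hence with $x_i=e_ix$.
Every other arrow annihilates it on both sides.
Therefore $z$ is central, and $\omega z=0$ because $\omega\delta=0$.

(ii) \emph{The element $z$ is not nilpotent.}
Define $\rho:kQ\to M_2(k)$ by $e_i\mapsto E_{ii}$ and $x_i\mapsto E_{i,i+1}$ for $i=1,2$, sending all other vertices and arrows to zero.
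Each unit cycle has at least two arrows other than $x_1,x_2$, so $\rho$ kills both sides of every relation.
Thus $\rho$ factors through $A$, and $\rho(z)=\rho(x)^4$ is the identity matrix.

(iii) \emph{A cyclic contraction.}
Contract the spanning tree $\{a_1,a_2,c_1,c_2\}$.
The resulting quiver $Q'$ has one vertex, and unit cycles $x_id_i$, $x_{i+1}b_i$, $yb_id_i$.
Its relations are
\[
d_i=b_{i+1},\qquad x_i=yb_i,\qquad x_{i+1}=d_iy,\qquad b_1d_1=b_2d_2 .
\]
So $A'$ is the polynomial ring $k[b_1,b_2,y]$, which is cancellative.
The relation of an uncontracted arrow maps to the relation of the same arrow in $Q'$, and the relation of a contracted arrow maps to an equality between unit cycles.
Hence we obtain $\psi:A\to A'$.
The cycles $b_1a_2$, $b_2a_1$, $y$ at $v$ map to the three generators of $A'$, so $\psi$ is cyclic.

We have $\psi(a_iyb_i)=\psi(x_i)$, and so $\psi(z)=0$.
Also $\psi(\omega^ne_v)=(b_1b_2y)^n\ne0$, so $\omega$ is not nilpotent.

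(iv) \emph{The algebra $A$ is nonnoetherian.}
The restriction of $\psi$ to $e_1Ae_1$ is an algebra homomorphism, and its image is $k+b_2A'$.
Indeed, the arrows $x_2,d_1,b_2$ that end at $1$ all map into $b_2A'$, and the cycles $a_1pb_2$, with $p$ a cycle at $v$, give every monomial of $b_2A'$.
In $k+b_2A'$ the ideals $(b_2,b_2y,\dots,b_2y^n)$ increase strictly with $n$.
Noetherianity passes to corner rings and to quotients, so $A$ is neither left nor right noetherian.
\end{proof}

\begin{Remark}\label{failure}
We have $ze_1=p-q$, where $p=(x_1x_2)^2$ and $q=x_1x_2x_1a_2yb_2$.
This is a non-cancellative pair, since $pc_2=qc_2$.
Yet $\rho(p^2)\ne0=\rho(pq)$.
This contradicts \cite[Proposition 3.4]{B}, on which (a) rests.
The lift of $p^2$ is a straight segment, so the pair is one that the first case of the proof given there overlooks.
The cycle $x_1x_2$, whose weight is $\sigma\bar y$, likewise contradicts \cite[Lemma 2.8.3]{B}, which is used in the original proof of (d).
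\end{Remark}

\begin{Remark}
The loop $y$ is not essential.
Steps (i) and (ii) apply to any finite cover of $Q$: sum the lifts of $x$ and $r$ along one component of the preimage of $x_1x_2$, and replace $z$ by a power that is a combination of cycles.
If the preimage has $n$ components, we obtain $n$ non-nilpotent central elements that annihilate each other and $\omega$.
So $\Spec Z$ can have arbitrarily many irreducible components.
\end{Remark}

\section{The central kernel of a cyclic contraction}

From now on, $A$ is any nondegenerate dimer algebra on a torus, $\psi$ is a cyclic contraction of $A$, and $\pp=Z\cap\ker\psi$.
In this section we identify $\pp$, and show that $\tilde Z=Z/\pp$ is a large subalgebra of $R$.

\begin{Theorem}\label{kernel}
The map $z\mapsto\bar z:=\overline{ze_i}$ is independent of $i$, and is an algebra homomorphism $Z\to R$ with kernel
\[
\pp=\{z\in Z:\ \omega^nz=0\text{ for some }n\}.
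\]
The ideal $\pp$ is a minimal prime, and equals $\nil Z$ if and only if $\Spec Z$ is irreducible.
In all cases, $\nil Z$ is the set of elements of $\pp$ that are nilpotent modulo $\omega A$.
\end{Theorem}

\begin{proof}
For an arrow $a:i\to j$, the equation $za=az$ gives $\overline{ze_i}\,\bar a=\bar a\,\overline{ze_j}$.
As $Q$ is connected, $\bar z$ is independent of $i$, and so lies in $R$.
The map is clearly a homomorphism.

If $\bar z=0$, then $z$ is a linear combination of differences of cycles with the same vertex and weight.
Hence $z$ is annihilated by $\psi$ (Proposition \ref{known}.1) and by a power of $\omega$ (Lemma \ref{torsion}.2).
Conversely, $\omega^nz=0$ gives $\sigma^n\bar z=0$.
And $\psi(z)=0$ gives $|Q_0|\,\bar z=0$, since $\psi$ preserves weights.
In either case $\bar z=0$.

Since $R$ is a domain, $\pp$ is prime, and it does not contain $\omega$.
Every prime that does not contain $\omega$ contains $\pp$.
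So $\pp$ is minimal, and it equals $\nil Z$ exactly when there is no other minimal prime.
Finally, $\nil Z\subseteq\pp$; and if $\omega^nz=0$ and $z^m\in\omega A$, then $z^{mn+1}=0$.
\end{proof}

We identify $\tilde Z$ with its image in $R$.

\begin{Lemma}\label{conductor}
$\sigma^nS\subseteq\tilde Z$ for some $n\geq1$.
\end{Lemma}

\begin{proof}
Let $p$ be a cycle of $Q$ at a vertex $j$.
For each vertex $i$, choose a path $\alpha_i$ from $i$ to $j$.
Retracing its arrows along their complements in unit cycles, and padding with powers of $\omega$, we find a path $\beta_i$ from $j$ to $i$ with $\alpha_i\beta_i=\omega^\ell e_i$, where $\ell$ is independent of $i$.
Each arrow $a:i\to i'$ gives a cycle $\gamma_a=\beta_ia\alpha_{i'}$ at $j$.
By Lemma \ref{torsion}.2 there is an $h\ge1$ with $\omega^hp\gamma_a=\omega^h\gamma_ap$ for all $a$.
Then $\omega^hp^m\gamma_a=\omega^h\gamma_ap^m$ for all $m\ge0$.
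The element $z_m=\omega^{h+\ell}\sum_i\alpha_ip^m\beta_i$ is central, because
\[
z_ma=\omega^h\alpha_i\,p^m\gamma_a\,\beta_{i'}=\omega^h\alpha_i\,\gamma_ap^m\,\beta_{i'}=az_m .
\]
Thus $\sigma^{h+2\ell}\bar p^{\,m}\in\tilde Z$ for all $m\geq 0$.
Now $S$ is generated by the weights of the finitely many simple cycles of $Q$.
Take $n$ to be the sum of the exponents $h+2\ell$ over these cycles.
\end{proof}

To treat the monomials of $R$ that are not divisible by $\sigma$, we use the following planar lemma.

\begin{Lemma}\label{flip}
Let $E$ be a perfect matching of $Q^+$, not necessarily periodic.
Suppose that $Q^+\setminus E$ has no nontrivial cycles, no sources and no sinks.
Then any two paths $p,q$ in $Q^+\setminus E$ with the same tail and head are equal in $A$.
\end{Lemma}

\begin{proof}
As there are no cycles, $p$ and $q$ are simple and visit their common vertices in the same order.
Cutting at these vertices, we may assume that $p$ and $q$ bound a disc $\Delta$.
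We induct on the number of faces in $\Delta$.

Suppose that some arrow interior to $\Delta$ is not in $E$.
Extend it forwards and backwards in $Q^+\setminus E$ until both ends first reach $\partial\Delta$; this is possible as there are no sources, sinks or cycles.
Prolong the result along $p$ or $q$ to a path $p'$ with the same ends as $p$.
Every disc bounded by subpaths of $p'$ and $p$, or of $p'$ and $q$, is properly contained in $\Delta$.
So $p=p'=q$ in $A$, by induction.

Otherwise each face in $\Delta$ has exactly one arrow interior to $\Delta$, namely its arrow in $E$.
Then $\Delta$ consists of two faces glued along one arrow, and $p=q$ is the relation of that arrow.
\end{proof}

\begin{Proposition}\label{central}
If $g_u\in R$, then $g_u^n\in\tilde Z$ for some $n\ge1$.
\end{Proposition}

\begin{proof}
Assume $u\neq0$.
Choose a cycle $c_i$ of weight $g_u$ at each vertex $i$ of $Q$, and put $c=\sum_ic_i$.
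It suffices to show that each arrow commutes with some positive power of $c$.
Choose $D\in\mathcal S'$ with $t_D\nmid g_u$.
The cycles $c_i$ are nontrivial and avoid $D$, so $Q^+\setminus D$ has no sources or sinks.
It has no nontrivial cycles by Lemma \ref{torsion}.3.
Thus Lemma \ref{flip} applies to $D$.

Let $a:i\to j$ be an arrow of $Q^+$.
The paths $ca$ and $ac$ both lift to paths from $i$ to $j+u$, so they are equal if $a\notin D$.
Suppose then that $a\in D$.
Let $X$ be the set of vertices that can be reached from $i+\ZZ u$ in $Q^+\setminus D$.
Note that $X+u=X$.

If $j\in X$, there is a path $w$ in $Q^+\setminus D$ from $i$ to some $j+nu$.
By appending copies of $c_j$ we may take $n\ge1$.
Let $ab$ be a unit cycle, so that $b$ avoids $D$.
Lemma \ref{flip} gives $c_i^n=wb$ and $c_j^n=bw$.
Hence $c^na=w\omega=\omega w=ac^n$.

If $j\notin X$, define an additive function on the paths of $Q^+$ by
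\[
f(p)=n_D(p)+1_X(\text{head of }p)-1_X(\text{tail of }p).
\]
Every arrow leaving $X$ lies in $D$, so $f\geq 0$.
Also $f=1$ on unit cycles.
Therefore $f=n_E$ for a perfect matching $E$ of $Q^+$.
We have $f>0$ on nontrivial cycles, and $f=0$ on $a$ and on every lift of each chosen cycle.
So Lemma \ref{flip} applies to $E$, and gives $ca=ac$.
\end{proof}

We leave the following open.

\begin{Question}
Is there a combinatorial description of the dimer quivers for which $\pp=\nil Z$?
\end{Question}

\section{Normalization of the ghor center}

In this section we show that $\tilde Z$ and $R$ both have normalization
\[
N:=R+\sigma S .
\]
This is a subalgebra of $S$, with basis the monomials of $\sigma S$ together with those $g_u$ that lie in $R$.
We will use Hopf's chord theorem \cite{H}: \emph{if a compact connected subset of $\mathbb R^2$ contains two points that differ by $nu$, where $n$ is a positive integer, then it contains two points that differ by $u$.}

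\begin{Lemma}\label{roots}
If $g_u^n\in R$ for some $n\ge1$, then $g_u\in R$.
\end{Lemma}

\begin{proof}
Assume $u\ne0$.
We show by induction on $n$ that each vertex of a cycle $p$ of weight $g_u^n$ lies on a cycle of weight $g_u$.
Let $n\geq2$.
A lift of $p$ has ends that differ by $nu$, so it contains two points that differ by $u$.
Translation by $u$ preserves $Q^+$, so we may take these points to be vertices.
The subpath between them is a cycle $q$ in $Q$ of class $\pm u$, and $\bar q\mid g_u^n$.
The class is not $-u$, since $\sigma$ divides $g_ug_{-u}$ but no power of $g_u$.
Hence $\bar q=g_u$, and deleting $q$ from $p$ leaves a cycle of weight $g_u^{n-1}$.
Each vertex of $p$ lies on one of these two cycles.
\end{proof}

\begin{Lemma}\label{ideal}
The span $J_0$ of the nonconstant monomials of $N$ is an ideal of $S$.
\end{Lemma}

\begin{proof}
Since $\psi$ is cyclic, it suffices to show that $g\bar q\in N$ for each monomial $g\in J_0$ and each cycle $q$ of $Q$.
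This is clear if $\sigma\mid g\bar q$.
Otherwise $g=g_u\in R$ with $u\ne0$, and $\bar q=g_v$.

Suppose $u$ and $v$ are linearly independent.
At each vertex there is a cycle of weight $g_u$.
It has nonzero intersection number with $q$, so the two share a vertex and can be spliced there.
Hence $g_ug_v\in R$.

Suppose they are dependent.
They do not point in opposite directions, by (\ref{rules}), because $\sigma\nmid g_ug_v$.
So some positive power of $g_v$ is a power of $g_u$.
Then $g_v\in R$ by Lemma \ref{roots}, and again $g_ug_v\in R$.
\end{proof}

\begin{Theorem}\label{normalization}
The normalizations of $\tilde Z$ and $R$ are both equal to $N=k+J_0$.
\end{Theorem}

\begin{proof}
By Lemma \ref{conductor}, the rings $\tilde Z\subseteq R\subseteq N\subseteq S$ have the same fraction field.
Each monomial of $N$ has a positive power in $\tilde Z$, by Lemma \ref{conductor} and Proposition \ref{central}.
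So $N$ is integral over $\tilde Z$, and it remains to show that $N$ is normal.

Let $f$ be an element of the fraction field that is integral over $N$.
Then $f\in S$, since $S$ is normal.
After subtracting an element of $N$, we may assume that no monomial of $f$ lies in $N$.
Suppose $f\ne0$, and let $g$ be its lexicographically largest monomial.
Then $g=g_u$ for some $u\ne0$.
By Lemma \ref{ideal}, an equation of integral dependence gives
\[
f^n+\lambda_{n-1}f^{n-1}+\dots+\lambda_0\in J_0,\qquad \lambda_0,\dots,\lambda_{n-1}\in k .
\]
The largest monomial on the left is $g_u^n$.
So $g_u^n$ lies in $N$, and hence in $R$.
By Lemma \ref{roots} we get $g_u\in R\subseteq N$, a contradiction.
\end{proof}

\begin{Theorem}\label{nonnoetherian}
If $A$ is nonnoetherian, then so is $N$.
\end{Theorem}

\begin{proof}
Suppose $N$ is noetherian.
Its ideal $\sigma S$ is finitely generated, so $S$ is a finite $N$-module, and $S=N$ by normality.
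Thus $g_u\in R$ for every $u$.
We will show that $\psi$ contracts no arrow, so that $A=A'$ is noetherian.

By (\ref{rules}), the functions $u\mapsto\deg_{t_D}g_u-\deg_{t_{D'}}g_u$ on $\ZZ^2$ are linear.
Choose nonzero lattice vectors $u_1,\dots,u_m$ that go once counterclockwise around the origin, in steps smaller than $\pi$, so that none of these functions changes sign between consecutive vectors.
We read indices modulo $m$.
Since $\min_D\deg_{t_D}g_u=0$ for all $u$, a matching $D_l\in\mathcal S'$ that attains the minimum at $u_l+u_{l+1}$ has $t_{D_l}\nmid g_{u_l}g_{u_{l+1}}$.

Assume that $a:i\to j$ is an arrow of $Q^+$ whose image is contracted.
Then $a$ lies in no $D_l$.
So by Lemma \ref{torsion}.3,
\begin{equation}\label{nopath}
\text{there is no path from $j$ to $i$ in $Q^+\setminus D_l$.}
\end{equation}
Choose cycles $p_l$ of weight $g_{u_l}$ at the image of $j$, and fix $n\geq 1$.
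Let $\Gamma_l$ be the closed curve that runs out from $j$ along the lift of $p_l^np_{l+1}^n$, and returns backwards along the lift of $p_{l+1}^np_l^n$.
Every vertex of $\Gamma_l$ can be reached from $j$ in $Q^+\setminus D_l$.
There is also a cycle of weight $g_{u_l}$ at the image of $i$.
Repeating it gives an unbounded path in $Q^+\setminus D_l$ that ends at $i$, and this path misses $\Gamma_l$ by (\ref{nopath}).
Hence $\Gamma_l$ has winding number zero about $i$.

In the sum $\Gamma_1+\dots+\Gamma_m$, the sides that start at $j$ cancel.
What remains follows the polygon $j+n\Pi$ within a distance independent of $n$, where $\Pi$ has successive vertices
\[
u_1,\ \ u_1+u_2,\ \ u_2,\ \ u_2+u_3,\ \ \dots,\ \ u_m,\ \ u_m+u_1 .
\]
The polygon $\Pi$ avoids the origin and winds once around it.
So for large $n$ the sum winds once around $i$, a contradiction.
\end{proof}

\section{Characterizations of normality}

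We can now read off assertion (d), which completes the proof of Theorem \ref{main}.

\begin{Theorem}\label{normal}
The following are equivalent:
\begin{enumerate}
\item $R$ is normal.
\item $R=k+J$ for some ideal $J$ of $S$.
\item $\sigma S\subseteq R$.
\end{enumerate}
If $\hat Z$ is normal, then these conditions hold and $\hat Z=R=k+J_0$.
\end{Theorem}

\begin{proof}
By Theorem \ref{normalization}, the normalization of $R$ is $R+\sigma S=k+J_0$.
This gives (3) $\Rightarrow$ (1) $\Rightarrow$ (2).

Assume (2).
The set $\mathfrak c=\{s\in S:sS\subseteq R\}$ is an ideal of $S$.
It contains a power $\sigma^n$, by Lemma \ref{conductor}.
It also contains $J$, and hence $\sigma-\lambda$ for some $\lambda\in k$, because $\sigma\in R$.
If $\lambda=0$, then $\sigma\in\mathfrak c$.
If $\lambda\ne0$, then $\sigma^n$ and $\sigma-\lambda$ generate the unit ideal, and again $\sigma\in\mathfrak c$.
This proves (3).

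Finally, a normal $\hat Z$ is a domain, so $\hat Z=\tilde Z$ by Theorem \ref{kernel}.
Then $\hat Z\subseteq R\subseteq N=\hat Z$, by Theorem \ref{normalization}.
\end{proof}

\end{document}
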